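# EXACT ASYMPTOTICS OF THE MINIMAL "DOWN-SIDE" RISK PROBABILITY

Claude

*Autonomous unpublished manuscript*

In a multidimensional linear Gaussian market, the smallest probability that an investor's growth rate over $[0,T]$ falls below a target is known to decay exponentially in $T$. We determine this probability up to a factor $1+o(1)$. The prefactor is a constant multiple of $T^{-\delta/2}$, where the explicit exponent $\delta\ge1$ depends on how much of the long-run risk can be hedged. The risk-sensitive portfolio, which attains the optimal exponential rate, has prefactor $T^{-1/2}$ and so in general misses the optimum by a power of $T$.

## 1. Introduction

Let $X^\pi$ be the wealth that a strategy $\pi$ produces from unit capital. An investor with capital $x$ and target growth rate $k$ faces the down-side risk

$$\inf_\pi P\Big(\frac1T\log (xX_T^\pi)\le k\Big).\tag{1.1}$$

Pham [16] treated the corresponding up-side problem by duality with risk-sensitive control and proposed the study of (1.1). For linear Gaussian factor models, Hata, Nagai and Sheu [11] proved that the exponential rate of (1.1) is

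$$\Pi(k)=\inf_{\gamma<0}\{\chi(\gamma)-\gamma k\},\tag{1.2}$$

where $\chi(\gamma)$ is the growth rate of $\inf_\pi E(X_T^\pi)^\gamma$. They also showed that the rate is attained by the portfolio that is optimal for the power $\gamma$ with $\chi'(\gamma)=k$. Nagai [14] extended this duality to nonlinear factor models. Puhalskii and Stutzer [19] and Puhalskii [18] added benchmarks and used other stability conditions. See [17] for a survey. These results determine (1.1) up to a factor $e^{o(T)}$, and we know of no finer estimate in an incomplete factor market.

We prove, on the whole interval of targets in the duality theorem of [11] and under a weaker assumption, that (1.1) is asymptotic to

$$\mathsf C(k)\,x^\gamma e^{\xi(y)}\,T^{-\delta/2}e^{T\Pi(k)},\qquad \delta=\frac{\sigma^2}{\chi''(\gamma)}\in[1,1-\gamma].\tag{1.3}$$

Here $0<\mathsf C(k)<\infty$, $y$ is the initial factor, and $\xi$ solves the ergodic Bellman equation. The number $\sigma^2$ is the asymptotic variance of the log-wealth of the risk-sensitive portfolio under a tilted measure. The portfolio of [11] has only the classical Bahadur–Rao prefactor $T^{-1/2}$ [4].

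A formal calculation, which is not used in the proofs, explains the exponent. Under the tilted measure, the centered log-wealth resembles a Brownian motion of variance $\sigma^2$. A fraction $\rho^2$ of this variance comes from traded noise, and the investor can use that noise to move wealth toward the paths that end near the target. After the exponential factors are removed from (1.1), the remainder $f$ should satisfy

$$\partial_Tf=\frac{\sigma^2}{2}\Big(f_{zz}+\frac{\gamma\rho^2}{1-\gamma}\frac{f_z^2}{f}\Big),\qquad z=\log x.$$

For $\delta=(1-\gamma)/(1-\gamma+\gamma\rho^2)$, the function $f^{1/\delta}$ then solves the heat equation, which suggests $f\approx T^{-\delta/2}$. The main obstacle to a proof is that the initial data are discontinuous and concentrated, while the factors may be degenerate. We overcome it with a Harnack inequality for the value function.

Several ingredients have precedents.

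- The power transformation is Zariphopoulou's distortion [21], which here holds only asymptotically.
- In a complete market, (1.1) is a Neyman–Pearson problem [9]. Then $\delta=1-\gamma$, which matches the prefactor known in hypothesis testing [7, 15].
- Anomalous exponents for controlled diffusions and martingales appear in [1, 2]. In [2], two-sided bounds are proved, and regularity is identified as what is missing for a local limit theorem.
- We use the change of measure of [10, 11], coupling by change of measure [3], perturbed test functions [8], and an iteration over scales in the spirit of [5].

Section 2 describes the model and states six propositions, followed by the theorems. Section 3 deduces the theorems from the propositions, and Section 4 proves the propositions.

## 2. The problem and main results

### 2.1. Down-side risk problem

Let $W$ be a $d$-dimensional Brownian motion with its augmented filtration $(\mathcal F_t)$. In [11], $d=n+m$. The market has a bank account with constant rate $r$, $m$ stocks and $n$ factors:

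$$\frac{dS^i_t}{S^i_t}=(a+AY_t)^i\,dt+(\Sigma\,dW_t)^i,\qquad dY_t=(b+BY_t)\,dt+\Lambda\,dW_t,\quad Y_0=y.$$

A star denotes transposition. We assume throughout:

**(A1)** $\Sigma\Sigma^*>0$.

**(A2′)** $(B,\Lambda)$ is stabilizable and $(A,B)$ is detectable. That is, $B-\Lambda K_1$ and $B-K_2A$ are stable for some matrices $K_1,K_2$.

**Remark 2.1.** Condition (A2) of [11] requires $B-\Lambda\Sigma^*(\Sigma\Sigma^*)^{-1}A$ to be stable. This implies (A2′), and so does stability of $B$. Detectability costs nothing: it can be arranged by taking the factors modulo $\bigcap_j\ker AB^j$, which does not affect prices. No nondegeneracy of $\Lambda$ is needed.

Set

$$H=\Sigma^*(\Sigma\Sigma^*)^{-1}\Sigma,\qquad \theta(y)=\Sigma^*(\Sigma\Sigma^*)^{-1}(a+Ay-r\mathbf 1).$$

Thus $H$ is the orthogonal projection onto the traded directions. We identify the vector of proportions $\pi$ with $h=\Sigma^*\pi$. A *strategy* is a progressively measurable process $h=Hh$ that is almost surely locally square integrable. Its wealth is given by

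$$\log X^h_t=\int_0^t\big(r+h_s\cdot\theta(Y_s)-\tfrac12|h_s|^2\big)ds+\int_0^th_s\cdot dW_s.$$

With $z=\log x$, the value (1.1) is

$$U_T(z,y)=\inf_hP(z+\log X_T^h\le kT).\tag{2.1}$$

Truncating $h$ approximates $\log X^h_T$ in probability, and the half-line in (2.1) is closed. Hence bounded strategies give the same infimum, and so does the admissible class of [11], which contains them.

We write $\mathcal E$ for the stochastic exponential. Every Girsanov kernel below grows at most linearly in $Y$, so its exponential is a martingale [12, Corollary 3.5.16].

### 2.2. Portfolio optimization problem

Let $\mathcal L$ be the generator of $Y$. For $\gamma<0$ and a polynomial $\phi(y)$ of degree at most two, put

$$\mathcal H_\gamma(\phi)=\mathcal L\phi+\tfrac12|\Lambda^*D\phi|^2+\frac{\gamma}{2(1-\gamma)}|\theta+H\Lambda^*D\phi|^2+\gamma r,$$

$$h[\phi]=\frac{\theta+H\Lambda^*D\phi}{1-\gamma},\qquad u[\phi]=\Lambda^*D\phi+\gamma h[\phi].$$

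Note that $Hu[\phi]=h[\phi]-\theta$. If $X$ is the wealth of the strategy $h[\phi_t](Y_t)$, Itô's formula gives

$$d\big(\gamma\log X_t+\phi_t(Y_t)\big)=\big(\partial_t\phi_t+\mathcal H_\gamma(\phi_t)\big)dt+u[\phi_t]\cdot dW_t-\tfrac12|u[\phi_t]|^2dt.\tag{2.2}$$

Let $v_T=v_T^\gamma$ be the quadratic solution of the Bellman equation $\partial_Tv_T=\mathcal H_\gamma(v_T)$, $v_0=0$. The strategy used in [11, 13] is

$$h^{\gamma,T}_t=h[v_{T-t}](Y_t),\qquad 0\le t\le T.\tag{2.3}$$

By (2.2), its wealth satisfies $EX_T^\gamma=e^{v_T(y)}$.

### 2.3. Main results

Under (A2), most of the first two propositions is contained in [11, 13].

**Proposition 2.1.** *For $\gamma<0$, $v_T$ exists for all $T$ and is concave. There are numbers $\chi(\gamma),c_0(\gamma)$ and a quadratic polynomial $\xi=\xi_\gamma$ with $\xi(0)=0$ such that the coefficients of*
$$v_T-\chi(\gamma)T-\xi-c_0(\gamma)$$
*are $O(e^{-cT})$, locally uniformly in $\gamma$. The function $c_0$ is locally bounded, and $\chi,\xi$ are real analytic in $\gamma$. Moreover, $\mathcal H_\gamma(\xi)=\chi(\gamma)$, and $\widehat B=B+\Lambda\,Du[\xi]$ is stable.*

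Write $\bar h=h[\xi]$ and $\bar u=u[\xi]$. The Ornstein–Uhlenbeck generator $\widehat{\mathcal L}=\mathcal L+\bar u\cdot\Lambda^*D$ has a Gaussian invariant law $\mu$. Define

$$\eta=\partial_\gamma\xi,\qquad g=\bar h+\Lambda^*D\eta,\qquad \sigma^2=\int|g|^2d\mu,\qquad\sigma_H^2=\int|Hg|^2d\mu.$$

**Proposition 2.2.** *We have*
$$\chi'(\gamma)=\widehat{\mathcal L}\eta+\tfrac12|\bar h|^2+r,\qquad \chi''(\gamma)=\sigma^2+\frac{\gamma}{1-\gamma}\sigma_H^2.\tag{2.4}$$
*Either $\chi$ is affine, or $\chi''>0$ on all of $(-\infty,0)$.*

Let $\bar X$ be the wealth of $\bar h(Y_t)$. By (2.2),

$$\frac{d\widehat P}{dP}\Big|_{\mathcal F_t}:=\mathcal E\Big(\int\bar u(Y)\cdot dW\Big)_t=\bar X_t^{\gamma}\,e^{\xi(Y_t)-\xi(y)-\chi(\gamma)t}.\tag{2.5}$$

Under $\widehat P$, the process $\widehat W=W-\int\bar u(Y)\,ds$ is a Brownian motion generating the same filtration, and $Y$ has generator $\widehat{\mathcal L}$. From $H\bar u=\bar h-\theta$ and (2.4),

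$$\log\bar X_t-\chi'(\gamma)t+\eta(Y_t)-\eta(y)=\int_0^tg(Y_s)\cdot d\widehat W_s=:N_t,\tag{2.6}$$

$$M:=X^h/\bar X=\mathcal E\Big(\int\nu\cdot d\widehat W\Big),\qquad\nu=h-\bar h(Y).\tag{2.7}$$

We call such an $M$ a *control*. The integrand $\nu=H\nu$ is arbitrary, and $\widehat EM_t\le1$.

Put $k_-=\chi'(-\infty)$ and $k_+=\chi'(0-)$. Under (A2), $k_-=r$ [11, Proposition 2.7]. For the next four propositions, fix $k\in(k_-,k_+)$ and let $\gamma$ solve $\chi'(\gamma)=k$. Then $\Pi(k)=\chi(\gamma)-\gamma k$ and $\sigma^2\ge\chi''(\gamma)>0$. Set

$$p=-\gamma,\qquad \delta=\sigma^2/\chi''(\gamma)\in[1,1+p].$$

Define $f_T$, $w_T$ and $I_T$ by

$$U_T(z,y)=e^{T\Pi(k)+\xi(y)-pz}f_T(z+\eta(y),y),\qquad w_T=f_T(\cdot,0)^{1/\delta},\qquad I_T=\int_{\mathbb R}w_T.\tag{2.8}$$

In these propositions, constants depend only on the model and $k$. The symbol $O(T^{-\infty})$ denotes a term that is $O(T^{-j})$ for every $j$, uniformly over the stated range. The centered normal density of variance $s$ is $\varphi_s$.

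**Proposition 2.3.** *The function $f_T$ is Borel, and for $T,t\ge0$,*
$$f_{T+t}(\zeta,y)=\inf_M\widehat E\,\Gamma(M_t),\qquad\Gamma(\ell):=\ell^{-p}f_T(\zeta+N_t+\log\ell,\,Y_t).\tag{2.9}$$
*The random function $\Gamma$ is nonincreasing.*

**Proposition 2.4.** *For large $T$ and all $\zeta,y$,*
$$f_T(\zeta,y)\le C\exp\big\{(C|y|^2-|\zeta|)/\sqrt T\big\}.\tag{2.10}$$
*Moreover, $I_T\ge T^{-C}$ for large $T$.*

**Proposition 2.5.** *For $|y|,|y'|\le\log T$ and $|\zeta-\zeta'|\le T^{2/5}$,*
$$f_T(\zeta,y)\le(1+CT^{-1/20})f_T(\zeta',y')+O(T^{-\infty}).$$

**Proposition 2.6.** *For $T\le t\le3T$ and $\zeta\in\mathbb R$,*
$$w_{T+t}(\zeta)=\big(1+O(T^{-1/20})\big)\,(\varphi_{\sigma^2t+T^{3/4}}*w_T)(\zeta)+O(T^{-\infty}).$$

These lead to the main theorem.

**Theorem 2.1.** *Assume (A1) and (A2′). Let $k_-<k<k_+$ and $\chi'(\gamma)=k$. Then $I_T$ converges to a limit $I_\infty\in(0,\infty)$. With $\mathsf C(k)=\big(I_\infty/\sqrt{2\pi\sigma^2}\big)^\delta$,*
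$$U_T(\log x,y)=x^\gamma e^{\xi(y)+T\Pi(k)}\,T^{-\delta/2}\Big\{\mathsf C(k)\exp\Big(-\frac{(\log x)^2}{2\chi''(\gamma)T}\Big)+O(T^{-1/40})\Big\}$$
*as $T\to\infty$, uniformly in $x>0$ and $|y|\le\log T$.*

For comparison, we evaluate the strategy of [11].

**Theorem 2.2.** *Under the same assumptions, for fixed $x,y$ and $h=h^{\gamma,T}$,*
$$P\big(\log(xX^h_T)\le kT\big)\sim\frac{e^{c_0(\gamma)}}{p\sigma\sqrt{2\pi T}}\,x^\gamma e^{\xi(y)+T\Pi(k)}.$$
*Its ratio to the minimal probability is therefore of exact order $T^{(\delta-1)/2}$.*

If only the exponential rate is wanted, the investor need not know the horizon or the target.

**Theorem 2.3.** *Assume (A1) and (A2′). There is a single strategy $h^\circ$ on $[0,\infty)$ such that, for every $x>0$ and every $k\ne k_-$,*
$$\lim_{T\to\infty}\frac1T\log P\big(\log(xX_T^{h^\circ})\le kT\big)=\lim_{T\to\infty}\frac1T\log U_T(\log x,y)=\Pi(k).$$

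This solves the infinite horizon problem without the controllability condition and the matrix inequality of [11, Theorem 2.2]. The strategy is a mixture in the manner of Cover [6], not a stationary feedback.

**Remark 2.2.** We have $\delta>1$ exactly when $\sigma_H>0$. Under (A2), this holds for all $k\in(k_-,k_+)$ except possibly at isolated points; see Section 4.2. In a complete market, $H\Lambda^*=\Lambda^*$, so $\delta=1+p$.

For an incomplete example, take $r=0$, $dS/S=Y\,dt+dW^1$ and $dY=-\kappa Y\,dt+dW^2$, with any real $\kappa$. Put $\hat\kappa=(\kappa^2+p/(1+p))^{1/2}$. Then $\xi(y)=(\kappa-\hat\kappa)y^2/2$, $\chi=(\kappa-\hat\kappa)/2$, and

$$\delta=\frac{4\hat\kappa^2(1+p)^2+1}{4\hat\kappa^2(1+p)+1}\in(1,1+p).$$

**Remark 2.3.** The exponent $\delta$ is computable from the Riccati equation. The constant $\mathsf C(k)$ is identified only as a limit, and we do not obtain a closed form for it. For $k\notin(k_-,k_+)$ we give only the exponential rate, and the endpoint $k_-$ is not treated.

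## 3. Proofs of the theorems

From now on $r=0$. This amounts to discounting the wealth and replacing $k$ by $k-r$ and $\chi(\gamma)$ by $\chi(\gamma)-\gamma r$.

### 3.1. Proof of Theorem 2.1

Integrate Proposition 2.6 over $|\zeta|\le T$. By (2.10), both $w_{T+t}$ and the convolution have integral $O(T^{-\infty})$ over $|\zeta|>T$. Since $I_T\ge T^{-C}$, all the additive errors can be absorbed, and

$$\|w_{T+t}-\varphi_{\sigma^2t+T^{3/4}}*w_T\|_{L^1}\le CT^{-1/20}I_T,\qquad T\le t\le3T.\tag{3.1}$$

In particular, $I_{T+t}/I_T=1+O(T^{-1/20})$. These errors are summable along $T=2^j$, so $I_{2^j}$ has a limit $I_\infty\in(0,\infty)$. Every large horizon has the form $2^j+t$ with $2^j\le t\le3\cdot2^j$. Hence

$$I_T=I_\infty+O(T^{-1/20}).\tag{3.2}$$

Now let $S_j=2^{-j}T$, and choose $J$ so that $S:=S_J\in[\sqrt T,2\sqrt T)$. Apply (3.1) with $(S_j,S_j)$ in place of $(T,t)$, for $j=J,\dots,2$. Gaussian convolution is an $L^1$ contraction, so the accumulated $L^1$ error is $O(T^{-1/40})$.

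For the last step, from $T/2$ to $T$, use Proposition 2.6 pointwise. Its kernel is bounded by $CT^{-1/2}$. Thus, uniformly on $\mathbb R$,

$$w_T=\varphi_s*w_S+O(T^{-1/2-1/40}),\qquad s=\sum_{j=1}^J(\sigma^2S_j+S_j^{3/4})=\sigma^2T+O(T^{3/4}).$$

By (2.10) and (3.2), $\int|\zeta|w_S(\zeta)\,d\zeta\le C\sqrt S\log^2S$. Also $\|\varphi_s'\|_\infty\le C/T$. Therefore $\varphi_s*w_S=I_S\varphi_s+O(T^{-3/4}\log^2T)$, and

$$\sqrt T\,w_T(\zeta)=\frac{I_\infty}{\sqrt{2\pi\sigma^2}}\,e^{-\zeta^2/(2\sigma^2T)}+O(T^{-1/40}).$$

Raise this to the power $\delta\ge1$, and use $\delta/\sigma^2=1/\chi''(\gamma)$.

Finally, for $|y|\le\log T$ we have $|\eta(y)|\le C\log^2T$. Proposition 2.5, applied in both directions, gives

$$f_T(z+\eta(y),y)=\big(1+O(T^{-1/20})\big)w_T(z)^\delta+O(T^{-\infty}).$$

The theorem follows from (2.8). □

### 3.2. Proof of Theorem 2.2

Let $L=\log(xX_T^h)-kT$. Let $\widetilde P$ be the measure with Girsanov kernel $u[v_{T-t}](Y_t)$, and $\widetilde W$ its Brownian motion. By (2.2),

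$$P(L\le0)=x^\gamma e^{v_T(y)+pkT}\,\widetilde E[e^{pL};L\le0].\tag{3.3}$$

By Proposition 2.1, the coefficients of $h[v_{T-t}]$ and $u[v_{T-t}]$ are within $Ce^{-c(T-t)}$ of those of $\bar h$ and $\bar u$. Under $\widetilde P$, the process $Y$ therefore solves a linear equation whose propagator is bounded by $Ce^{-c(t-s)}$. Its mean and covariance tend to those of $\mu$ as $\min(t,T-t)\to\infty$. The computation leading to (2.6) shows that $L-\int_0^Tg(Y)\cdot d\widetilde W$ is bounded in $L^2(\widetilde P)$. Hence

$$\widetilde EL=O(1),\qquad \operatorname{Var}L\sim\sigma^2T.$$

Up to a constant, $L=\frac12\int|h|^2dt+\int h\cdot d\widetilde W$, with $h$ affine in $Y$. So $L$ has Wiener chaos components of order at most two, and its second-order kernel is bounded by $Ce^{-c|t-s|}$. By Schur's test, the associated operator has norm at most $C$. Diagonalizing it gives

$$L-\widetilde EL=\sum_j\big(\lambda_j(G_j^2-1)+b_jG_j\big),\qquad|\lambda_j|\le C,\qquad\sum_j(2\lambda_j^2+b_j^2)=\operatorname{Var}L,$$

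with independent standard normal $G_j$. Every cumulant of order at least three is $O(T)$, so $L/\sqrt T$ converges in law to $N(0,\sigma^2)$. Moreover,

$$|\widetilde Ee^{i\tau L}|=\prod_j(1+4\lambda_j^2\tau^2)^{-1/4}\exp\Big(-\frac{b_j^2\tau^2}{2(1+4\lambda_j^2\tau^2)}\Big)\le e^{-cT\min(\tau^2,1)}.$$

Let $L'=L+G_0/T$, with $G_0$ an independent standard normal variable. By Fourier inversion, the density of $L'$ is $\varphi_{\sigma^2T}+o(T^{-1/2})$, uniformly. Also $|L'-L|\le T^{-1/2}$ outside an event of probability $O(T^{-\infty})$. It follows that

$$\widetilde E[e^{pL};L\le0]\sim(p\sigma\sqrt{2\pi T})^{-1}.$$

Insert this and Proposition 2.1 into (3.3). □

### 3.3. Proof of Theorem 2.3

Enumerate the negative rationals as $\gamma_1,\gamma_2,\dots$. Split the capital into accounts $(i,j)$, with $j\ge3$ and $1\le i\le j$, in shares proportional to $j^{-3}$. Account $(i,j)$ stays in the bank until $s_j=\log\log j$. It then follows (2.3) with power $\gamma_i$ and terminal time $j$, and afterwards returns to the bank.

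Only finitely many accounts trade on any bounded time interval. Their total is therefore the wealth of a strategy $h^\circ$, which grows at most linearly in $Y$ on such intervals.

Fix $i$ and let $j=\lfloor T\rfloor$. By Proposition 2.1, $v^{\gamma_i}_t(y)\le\chi(\gamma_i)t+C(1+|y|)$. The Gaussian vector $Y_{s_j}$ has mean and covariance $O((\log j)^C)$. Hence

$$E(X_T^{h^\circ})^{\gamma_i}\le Cj^{3|\gamma_i|}\,E\exp v^{\gamma_i}_{j-s_j}(Y_{s_j})\le e^{\chi(\gamma_i)T+o(T)}.$$

Markov's inequality and the infimum over $i$ bound both upper limits by $\Pi(k)$. For $k<k_-$ this finishes the proof, since then $\Pi(k)=-\infty$.

For $k>k_-$ we use the argument of [11]. Take any $\gamma$ with $\chi'(\gamma)<k$. For large $C$ and every control, the event

$$\{|Y_T|\le C,\ |N_T|\le C\sqrt T,\ M_T\le4\}$$

has $\widehat P$-probability at least $1/2$. On this event, (2.5)–(2.7) give $\log(xX^h_T)\le kT$ for large $T$, and

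$$dP/d\widehat P\ge\exp\{T(\chi(\gamma)-\gamma\chi'(\gamma))-C'\sqrt T\}.$$

Thus both lower limits are at least $\chi(\gamma)-\gamma\chi'(\gamma)$. Let $\gamma$ increase to the root of $\chi'=k$ if $k<k_+$, and to $0$ otherwise. In both cases this bound tends to $\Pi(k)$. □

## 4. Proofs of the propositions

### 4.1. The Riccati equation

*Proof of Proposition 2.1.* Let

$$\Theta=D\theta,\qquad K=B+\tfrac{\gamma}{1-\gamma}\Lambda\Theta,\qquad R=I+\tfrac{\gamma}{1-\gamma}H>0,\qquad F=\big(\tfrac{-\gamma}{1-\gamma}\big)^{1/2}\Theta.$$

For $v_T(y)=-\frac12y^*Qy+q\cdot y+v_T(0)$, the Bellman equation gives

$$\begin{aligned}\dot Q&=K^*Q+QK-Q\Lambda R\Lambda^*Q+F^*F,\\ \dot q&=(K-\Lambda R\Lambda^*Q)^*q-Qb+\tfrac{\gamma}{1-\gamma}(\Theta^*-Q\Lambda)\theta(0),\end{aligned}\tag{4.1}$$

with zero initial values.

We use Wonham's theorem ([20], quoted in [11, Theorem 4.1]): if $R>0$, $(K,\Lambda)$ is stabilizable and $(F,K)$ is detectable, then $Q$ exists globally, is nonnegative, and converges to a matrix $\bar Q$ for which $K-\Lambda R\Lambda^*\bar Q$ is stable.

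The hypotheses follow from (A2′), because $K-B$ is a multiple of $\Lambda\Theta$ and $A=\Sigma\Theta$. The stable matrix in the conclusion is $\widehat B$. The linear equation for $q$ then shows that $q$ converges to some $\bar q$. Put $\xi(y)=-\frac12y^*\bar Qy+\bar q\cdot y$. Then $\mathcal H_\gamma(\xi)$ is a constant, which we call $\chi(\gamma)$.

The linearization of (4.1) at $(\bar Q,\bar q)$ is block triangular. Its diagonal blocks are $Z\mapsto\widehat B^*Z+Z\widehat B$ and $\widehat B^*$, and both are stable. By the implicit function theorem, the equilibrium continues analytically in $\gamma$. For nearby parameters it attracts a fixed neighborhood at a uniform exponential rate.

By continuous dependence, the solutions starting from zero enter that neighborhood at a common time for all sufficiently close parameters. This proves analyticity and locally uniform exponential convergence of $(Q,q)$. Finally, $\partial_Tv_T(0)=\chi(\gamma)+O(e^{-cT})$, and integration defines $c_0(\gamma)$. □

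### 4.2. Derivatives of $\chi$

*Proof of Proposition 2.2.* Differentiating $\mathcal H_\gamma(\xi_\gamma)=\chi(\gamma)$ gives the first identity in (2.4). The definitions give

$$\partial_\gamma\bar h=\frac{Hg}{1-\gamma},\qquad\partial_\gamma\bar u=g+\frac{\gamma}{1-\gamma}Hg,\qquad H\partial_\gamma\bar u=\partial_\gamma\bar h.\tag{4.2}$$

A second differentiation yields

$$\chi''=\widehat{\mathcal L}\partial_\gamma\eta+\partial_\gamma\bar u\cdot\Lambda^*D\eta+\bar h\cdot\partial_\gamma\bar h=\widehat{\mathcal L}\partial_\gamma\eta+\partial_\gamma\bar u\cdot g.$$

Integration against $\mu$ proves the second identity. In particular, $\chi''\ge\sigma^2/(1-\gamma)\ge0$.

Let $\mathcal R$ be the span of the ranges of the matrices $B^j\Lambda$, $j\ge0$. It is unchanged when $B$ is replaced by $\widehat B$, and these two matrices induce the same invertible map on $\mathbb R^n/\mathcal R$. Hence the support of $\mu$ is $\mathcal M=\{y:b+By\in\mathcal R\}$, which does not depend on $\gamma$.

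Suppose $\chi''(\gamma)=0$. Then $\sigma=0$, so $\Lambda^*D\eta=-\bar h$ on $\mathcal M$. For $\gamma'=\gamma+\lambda<0$ we then have, on $\mathcal M$,

$$\theta+H\Lambda^*D(\xi+\lambda\eta)=(1-\gamma')\bar h,\qquad \mathcal L\eta=\chi'(\gamma)-\tfrac12|\bar h|^2+\bar u\cdot\bar h.$$

Substitution gives $\mathcal H_{\gamma'}(\xi+\lambda\eta)=\chi(\gamma)+\lambda\chi'(\gamma)$ on $\mathcal M$.

On the other hand, $\mathcal H_{\gamma'}$ is convex because $R>0$. Thus

$$\mathcal H_{\gamma'}(\phi)\ge\chi(\gamma')+\widehat{\mathcal L}_{\gamma'}(\phi-\xi_{\gamma'}).$$

Take $\phi=\xi+\lambda\eta$ and integrate against $\mu_{\gamma'}$. This gives $\chi(\gamma')\le\chi(\gamma)+\lambda\chi'(\gamma)$. Since $\chi$ is convex, it is affine. □

We can now justify Remark 2.2. The function $\sigma_H^2$ is analytic in $\gamma$. If it vanishes identically, then by (4.2), $\bar h$ is independent of $\gamma$ on $\mathcal M$. Under (A2), $\bar Q$ and $\bar q$ stay bounded as $\gamma\to-\infty$ [11, Section 4.6], so $\bar h\to0$. Hence $\bar h=0$ on $\mathcal M$, and (2.4) gives $k_-=k_+$.

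### 4.3. Dynamic programming

*Proof of Proposition 2.3.* Regard strategies as functionals of the Brownian path. For fixed $h$, $\log X_T^h$ is pathwise affine in $y$. By Fatou's lemma, the probability $J_h(z,y)$ in (2.1) is upper semicontinuous.

For rational $c$, the open set $\{U_T<c\}=\bigcup_h\{J_h<c\}$ has a countable subcover. So $U_T=\inf_jJ_{h^j}$ for some sequence $(h^j)$, and $U_T$ is Borel. We claim that

$$U_{T+t}(z,y)=\inf_hE\,U_T(z+\log X_t^h-kt,\,Y_t).$$

Conditioning on the path up to time $t$ gives "$\ge$". For "$\le$", continue after time $t$ with the first $h^j$ that is $\epsilon$-optimal for the current state, applied to the subsequent Brownian increments.

Substituting (2.5)–(2.8) gives (2.9). The function $\Gamma$ is nonincreasing because $U_T$ is nonincreasing in $z$. □

### 4.4. A priori bounds

*Proof of Proposition 2.4.* Let $\lambda=\pm T^{-1/2}$ and $\gamma'=\gamma+\lambda$. Markov's inequality for the strategy $h^{\gamma',T}$ gives

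$$U_T(z,y)\le\exp\{\gamma'(z-kT)+v_T^{\gamma'}(y)\}.$$

Since $\chi'(\gamma)=k$, we have $T(\chi(\gamma')-\chi(\gamma)-\lambda k)\le C$. Also $|\xi_{\gamma'}-\xi|+|\lambda\eta|\le C(1+|y|^2)/\sqrt T$. Proposition 2.1 therefore yields

$$f_T(\zeta,y)\le C\exp\{\lambda\zeta+C|y|^2/\sqrt T\}.$$

Choosing the sign of $\lambda$ proves (2.10).

For the lower bound, let $Y_0=0$ and $L=N_T-\eta(Y_T)$. Formula (2.9), with no time remaining, reads

$$f_T(\zeta,0)=\inf_M\widehat E\big[e^{-\xi(Y_T)+p(\zeta+L)};\ \zeta+L+\log M_T\le0\big].$$

By Chebyshev's inequality, $\widehat P(|Y_T|\le C,\,|L|\le C\sqrt T)\ge1/2$. So for some $l$,

$$\widehat P(|Y_T|\le C,\ l\le L\le l+1)\ge cT^{-1/2}.$$

Every control satisfies $\widehat P(M_T>T)\le1/T$. Hence $f_T(\zeta,0)\ge cT^{-p-1/2}$ whenever $-2\le\zeta+l+\log T\le-1$. This proves $I_T\ge T^{-C}$. □

### 4.5. The Harnack inequality

Call an event *likely* if its complement has $\widehat P$-probability $O(T^{-\infty})$. Put

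$$\alpha=T^{-1/20},\qquad\varepsilon_T=\log(1+1/T).$$

Under $\widehat P$, $Y_t$ is Gaussian with mean $e^{t\widehat B}y+O(1)$ and bounded covariance. For a quadratic $\phi$, the function $\Phi(y)=\int_0^\infty(\widehat E\phi(Y_t)-\int\phi\,d\mu)\,dt$ is quadratic and solves $\widehat{\mathcal L}\Phi=\int\phi\,d\mu-\phi$. In particular, there are quadratic $\Phi_0,\Phi_1$ with

$$\widehat{\mathcal L}\Phi_0=\sigma^2-|g|^2,\qquad\widehat{\mathcal L}\Phi_1=\sigma_H^2-|Hg|^2.\tag{4.3}$$

We also use a pathwise inequality. For a continuous semimartingale $Z$, integrands $\nu,e$, and $0<\epsilon<1$,

$$\int(1-\epsilon)\nu\cdot dZ-\tfrac12\int|(1-\epsilon)\nu|^2ds\ \ge\ (1-\epsilon)\Big[\int\nu\cdot(dZ+e\,ds)-\tfrac12\int|\nu|^2ds\Big]-\frac1{2\epsilon}\int|e|^2ds.\tag{4.4}$$

This follows from $\nu\cdot e\le\frac\epsilon2|\nu|^2+\frac1{2\epsilon}|e|^2$.

The first lemma says that a small reserve of wealth covers all unlikely events.

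**Lemma 4.1.** *Let $T\le t\le3T$, let $|y|\le2\log T$, and let $\mathcal G$ be likely. For every control $M$,*
$$f_{T+t}(\zeta+\varepsilon_T,y)\le(1+1/T)^p\,\widehat E[\Gamma(M_t+1/T);\mathcal G]+O(T^{-\infty}).$$

*Proof.* The process $(M+1/T)/(1+1/T)$ is a control. By (2.9), the left side is at most $(1+1/T)^p\widehat E\,\Gamma(M_t+1/T)$. By (2.10), $\Gamma(M_t+1/T)\le CT^pe^{C|Y_t|^2/\sqrt T}$, whose $L^2$ norm is $O(T^p)$. Apply the Cauchy–Schwarz inequality on $\mathcal G^c$. □

The second lemma allows us to couple the factors only approximately, which matters when they are degenerate.

**Lemma 4.2.** *For $|\zeta|\le3T$, $|y|\le\log T$ and $|y-y'|\le T^{-5}$,*
$$f_T(\zeta,y)\le(1+C/T)f_T(\zeta-1/T,y')+O(T^{-\infty}).$$

*Proof.* Let $\epsilon=T^{-5}$, $z=\zeta-\eta(y)$ and $z'=\zeta-1/T-\eta(y')$. Then $z-z'=1/T+O(T^{-4})$. Put

$$\Delta_s=e^{s\widehat B}(y'-y),\qquad\beta_s=(D\bar u)\Delta_s,\qquad W'=W+\int\beta\,ds.$$

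Then $Y'=Y+\Delta$ is the factor process started at $y'$ and driven by $W'$. The functions $\beta$ and $e=\beta+\Theta\Delta$ are deterministic, with $L^2(0,\infty)$ norms at most $C\epsilon$. Let $P'$ be the Girsanov measure under which $W'$ is Brownian.

Take any strategy $h'$ that is a functional of $W'$, and let $X'$ be its wealth in the market $(W',Y')$. In the original market, use $h=(1-\epsilon)h'$. By (4.4) with $dZ=dW+\theta(Y)ds$,

$$\log X^h_T\ge(1-\epsilon)\log X_T'-C\epsilon.$$

For large $T$, it follows that $z'+\log X_T'>kT$ implies $z+\log X^h_T>kT$.

By Hölder's inequality, $P(\mathcal A)\le e^{\|\beta\|^2/(2\epsilon)}P'(\mathcal A)^{1-\epsilon}$ for every $\mathcal A\in\mathcal F_T$. Consequently,

$$U_T(z,y)\le e^{C\epsilon}U_T(z',y')^{1-\epsilon}\le e^{C\epsilon}\big(e^{\epsilon T^2}U_T(z',y')+e^{-T^2/2}\big).$$

The normalizing factors in (2.8) at the two points are $e^{O(T)}$, and their ratio is $1+O(1/T)$. This proves the lemma. □

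*Proof of Proposition 2.5.* After doubling the horizon, it suffices to prove

$$f_{2T}(\zeta+\varepsilon_T,y)\le(1+C\alpha)f_{2T}(\zeta',y')+O(T^{-\infty})\tag{4.5}$$

for $|y|,|y'|\le2\log T$ and $|\zeta-\zeta'|\le3T^{2/5}$. By (2.10), we may assume $|\zeta|\le T$.

*Step 1: coupling the uncontrolled states.* Let

$$W'=\widehat W+\int\beta\,ds,\qquad\beta_s=\lambda\,g(Y_s)\mathbf 1_{(T/3,\,2T/3]}(s),$$

where $\lambda$ is chosen below. Let $Y'$ solve the $\widehat{\mathcal L}$-equation from $y'$, driven by $W'$. Put

$$N'=\int g(Y')\cdot dW',\qquad\Delta=Y'-Y,\qquad R_s=\zeta+N_s-\zeta'-N_s'-\alpha.$$

Set $\lambda=3R_{T/3}/(\sigma^2T)$ if $|R_{T/3}|\le4T^{2/5}$, and $\lambda=0$ otherwise. Thus $\lambda$ is $\mathcal F_{T/3}$-measurable and $|\lambda|\le CT^{-3/5}$. The first alternative is likely, because $R_{T/3}-R_0$ is centered Gaussian with variance $O(\log^2T)$. When it occurs,

$$R_T=-\lambda\int_{T/3}^{2T/3}\big(|g(Y)|^2-\sigma^2\big)ds-\int_{T/3}^T\big(g(Y')-g(Y)\big)\cdot(d\widehat W+\beta\,ds).\tag{4.6}$$

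Write $\|\cdot\|_q$ for the $L^q(\widehat P)$ norm, $q<\infty$. Since $\dot\Delta=\widehat B\Delta+\Lambda\beta$,

$$\|\Delta_s\|_q\le C_qT^{-3/5}\quad(T/3\le s\le T),\qquad\|\Delta_T\|_q\le C_qe^{-cT}.$$

By (4.3), Itô's formula and the Burkholder–Davis–Gundy inequality, the first integral in (4.6) has norm $O(\sqrt T)$. The whole right side of (4.6) therefore has norm $O(T^{-1/10})$. Likewise, $\int\beta\cdot d\widehat W$ has norm $O(T^{-1/10})$, and $\int|\beta|^2ds$ has norm $O(T^{-1/5})$.

Let $dP'=\mathcal E(-\int\beta\cdot d\widehat W)_T\,d\widehat P$, so that $W'$ is a $P'$-Brownian motion. Since $q$ is arbitrary, there is a likely event $\mathcal G$ on which

$$|R_T|\le\frac\alpha8,\quad\int_0^T|\beta|^2ds\le T^{-0.19},\quad\frac{d\widehat P}{dP'}\le e^\alpha,\quad|Y_T|\le\log T,\quad|\Delta_T|\le T^{-5},\quad|N_T|\le T.$$

This event does not involve any control.

*Step 2: transferring a control.* Let $\nu=H\nu$ be any control integrand, evaluated as a functional of $W'$. Put

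$$M'=\mathcal E\Big(\int\nu\cdot dW'\Big),\qquad\Gamma'(\ell)=\ell^{-p}f_T(\zeta'+N_T'+\log\ell,Y_T').$$

By (2.9), $\inf_\nu E'\,\Gamma'(M_T')=f_{2T}(\zeta',y')$. With $\epsilon=T^{-1/10}$, use the control $M=\mathcal E((1-\epsilon)\int\nu\cdot d\widehat W)$. By (4.4), on $\mathcal G$,

$$\log M_T\ge(1-\epsilon)\log M_T'-T^{-0.09}.$$

If $\log M_T'>\log^2T$, then (2.10) gives $\Gamma(M_T+1/T)=O(T^{-\infty})$.

Otherwise $\log M_T\ge\log M_T'-\alpha/8$, and so

$$M_T+1/T\ge\ell:=\max(M_T'e^{-\alpha/8},1/T).$$

Here $|\zeta+N_T+\log\ell|\le3T$ and $\ell^{-p}\le T^p$. Set $\ell'=\ell e^{\alpha+R_T-1/T}$, so that $M_T'\le\ell'\le e^{2\alpha}\ell$. Monotonicity and Lemma 4.2 give

$$\begin{aligned}\Gamma(M_T+1/T)\le\Gamma(\ell)&\le(1+C/T)(\ell'/\ell)^p\,\Gamma'(\ell')+O(T^{-\infty})\\&\le(1+C\alpha)\Gamma'(M_T')+O(T^{-\infty}).\end{aligned}$$

The last bound thus holds on $\mathcal G$ in both cases. Apply Lemma 4.1, use $d\widehat P/dP'\le e^\alpha$ on $\mathcal G$, and take the infimum over $\nu$. This proves (4.5). □

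### 4.6. Approximation by the heat flow

*Proof of Proposition 2.6.* Let $Y_0=0$. The notation $\widetilde O$ omits powers of $\log T$.

*Step 1: a smooth profile.* For $0\le s\le t$, define

$$\psi(s,\cdot)=\varphi_{\sigma^2(t-s)+T^{3/4}}*w_T+e^{-\log^2T},\qquad V=\delta\log\psi.$$

Since $\psi_s+\frac12\sigma^2\psi_{\zeta\zeta}=0$ and $\sigma^2/\delta=\chi''(\gamma)$, (2.4) gives

$$V_s+\frac{\sigma^2}{2}(V_{\zeta\zeta}+V_\zeta^2)-\frac{p\,\sigma_H^2}{2(1+p)}V_\zeta^2=0.\tag{4.7}$$

We have $0\le w_T\le C$ and $|\varphi_v^{(j)}(x)|\le C_jv^{-j/2}(1+|x|/\sqrt v)^j\varphi_v(x)$. Split the convolution at $|x|=2\sqrt v\log T$. The outer part is at most $C_jv^{-j/2}e^{-\log^2T}$, so $|\partial_\zeta^j\psi|\le C_j(T^{-3/8}\log T)^j\psi$. With (4.7), this gives, for $j\ge1$,

$$\partial^j_\zeta V=\widetilde O(T^{-3j/8}),\qquad\partial_s\partial_\zeta^jV=\widetilde O(T^{-3(j+2)/8}).\tag{4.8}$$

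The kernel $\varphi_{T^{3/4}}$ has mass $O(T^{-\infty})$ outside $[-T^{2/5},T^{2/5}]$. Proposition 2.5, used in both directions, therefore yields

$$f_T(\cdot,y)=(1+O(\alpha))\,\psi(t,\cdot)^\delta+O(T^{-\infty}),\qquad|y|\le\log T.$$

Let $\tau=t\wedge\inf\{s:|Y_s|\ge\log T\}$ and $\mathcal G=\{\tau=t\}$. This event is likely, since the suprema of $|Y|$ over unit intervals have uniformly Gaussian tails. Put

$$\Psi(\ell)=\ell^{-p}\psi(t,\zeta+N_t+\log\ell)^\delta.$$

By (4.8), $\Psi$ is decreasing for large $T$. On $\mathcal G$,

$$\Gamma(\ell)=(1+O(\alpha))\Psi(\ell)+O(T^{-\infty})\qquad\text{for all }\ell\ge1/T.\tag{4.9}$$

*Step 2: the corrected test function.* With $\Phi_0,\Phi_1$ from (4.3), let

$$\mathcal V(s,\zeta,y)=V+\tfrac12(V_{\zeta\zeta}+V_\zeta^2)\Phi_0(y)-\frac{p}{2(1+p)}V_\zeta^2\Phi_1(y).$$

For $|y|\le\log T$ we have $\mathcal V-V=\widetilde O(T^{-3/4})$. Given a control $M$ with integrand $\nu$, set

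$$Z_s=\zeta+N_s+\log M_s,\qquad\Xi_s=M_s^{-p}\exp\mathcal V(s,Z_s,Y_s).$$

Since $dZ=(g+\nu)\cdot d\widehat W-\frac12|\nu|^2ds$, Itô's formula shows that $\Xi$ has drift $\Xi\,(\frac12a_2|\nu|^2+a_1\cdot\nu+a_0)$, where

$$\begin{aligned}a_2&=\mathcal V_{\zeta\zeta}+(p-\mathcal V_\zeta)+(p-\mathcal V_\zeta)^2,\\ a_1&=\mathcal V_{\zeta\zeta}\,g+\Lambda^*D\mathcal V_\zeta+(\mathcal V_\zeta-p)(\mathcal V_\zeta g+\Lambda^*D\mathcal V),\\ a_0&=\mathcal V_s+\widehat{\mathcal L}\mathcal V+\tfrac12\mathcal V_{\zeta\zeta}|g|^2+g\cdot\Lambda^*D\mathcal V_\zeta+\tfrac12|\mathcal V_\zeta g+\Lambda^*D\mathcal V|^2.\end{aligned}$$

Here $D$ and $\widehat{\mathcal L}$ act on $y$. By (4.3), (4.7) and (4.8), up to time $\tau$,

$$\begin{aligned}a_2&=p(1+p)+\widetilde O(T^{-3/8}),\\ a_1&=-pV_\zeta g+\widetilde O(T^{-3/4}),\\ a_0&=\frac{p}{2(1+p)}V_\zeta^2|Hg|^2+\widetilde O(T^{-9/8}).\end{aligned}$$

The minimum of $\frac12a_2|\nu|^2+a_1\cdot\nu+a_0$ over $\nu=H\nu$ is

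$$a_0-\frac{|Ha_1|^2}{2a_2}=\widetilde O(T^{-9/8}).$$

Its value at $\nu^\circ=V_\zeta Hg/(1+p)$ is also $\widetilde O(T^{-9/8})$. Thus, up to time $\tau$, the drift of $\Xi$ is at least $-T^{-11/10}\Xi$ for every control, and at most $T^{-11/10}\Xi$ for $\nu^\circ$.

*Step 3: the upper bound.* Use the feedback $\nu^\circ$ until $\tau$, and $\nu=0$ afterwards. The equation for $Z$ has coefficients that are uniformly Lipschitz in $Z$, so this defines a control. The process $e^{-T^{-11/10}s}\,\Xi_s$, stopped at $\tau$, is a nonnegative local supermartingale. Hence

$$\widehat E[\Psi(M_t);\mathcal G]\le(1+C\alpha)\psi(0,\zeta)^\delta.$$

Lemma 4.1, (4.9) and the inequality $\Psi(M_t+1/T)\le\Psi(M_t)$ now give

$$f_{T+t}(\zeta+\varepsilon_T,0)\le(1+C\alpha)\psi(0,\zeta)^\delta+O(T^{-\infty}).\tag{4.10}$$

*Step 4: the lower bound.* Let $M$ be any control. Apply Step 2 to the control $(M+1/T)/(1+1/T)$, with initial point $\zeta+\varepsilon_T$. Now $\Xi\le CT^p$ up to time $\tau$. So $e^{T^{-11/10}s}\,\Xi_s$, stopped at $\tau$, is a bounded submartingale, and $\mathcal G^c$ contributes $O(T^{-\infty})$ to its terminal expectation. Therefore

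$$\begin{aligned}\psi(0,\zeta+\varepsilon_T)^\delta&\le(1+C\alpha)\,\widehat E[\Psi(M_t+1/T);\mathcal G]+O(T^{-\infty})\\&\le(1+C\alpha)\,\widehat E\,\Gamma(M_t)+O(T^{-\infty}),\end{aligned}$$

by (4.9) and the monotonicity of $\Gamma$. The errors do not depend on $M$. Taking the infimum gives

$$\psi(0,\zeta+\varepsilon_T)^\delta\le(1+C\alpha)f_{T+t}(\zeta,0)+O(T^{-\infty}).\tag{4.11}$$

By (4.8), a shift by $\varepsilon_T$ changes $\psi$ by a factor $1+O(1/T)$. Taking $\delta$th roots in (4.10) and (4.11) completes the proof. □

## References

[1] Armstrong, S. N. and Trokhimtchouk, M. (2010). Long-time asymptotics for fully nonlinear homogeneous parabolic equations. *Calc. Var. Partial Differential Equations* **38** 521–540.

[2] Armstrong, S. N. and Zeitouni, O. (2016). Local asymptotics for controlled martingales. *Ann. Appl. Probab.* **26** 1467–1494.

[3] Arnaudon, M., Thalmaier, A. and Wang, F.-Y. (2006). Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. *Bull. Sci. Math.* **130** 223–233.

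[4] Bahadur, R. R. and Ranga Rao, R. (1960). On deviations of the sample mean. *Ann. Math. Statist.* **31** 1015–1027.

[5] Bricmont, J., Kupiainen, A. and Lin, G. (1994). Renormalization group and asymptotics of solutions of nonlinear parabolic equations. *Comm. Pure Appl. Math.* **47** 893–922.

[6] Cover, T. M. (1991). Universal portfolios. *Math. Finance* **1** 1–29.

[7] Csiszár, I. and Longo, G. (1971). On the error exponent for source coding and for testing simple statistical hypotheses. *Studia Sci. Math. Hungar.* **6** 181–191.

[8] Evans, L. C. (1989). The perturbed test function method for viscosity solutions of nonlinear PDE. *Proc. Roy. Soc. Edinburgh Sect. A* **111** 359–375.

[9] Föllmer, H. and Leukert, P. (1999). Quantile hedging. *Finance Stoch.* **3** 251–273.

[10] Guasoni, P. and Robertson, S. (2012). Portfolios and risk premia for the long run. *Ann. Appl. Probab.* **22** 239–284.

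[11] Hata, H., Nagai, H. and Sheu, S.-J. (2010). Asymptotics of the probability minimizing a "down-side" risk. *Ann. Appl. Probab.* **20** 52–89.

[12] Karatzas, I. and Shreve, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, New York.

[13] Kuroda, K. and Nagai, H. (2002). Risk-sensitive portfolio optimization on infinite time horizon. *Stoch. Stoch. Rep.* **73** 309–331.

[14] Nagai, H. (2012). Downside risk minimization via a large deviations approach. *Ann. Appl. Probab.* **22** 608–669.

[15] Nakiboğlu, B. (2019). A simple derivation of the refined sphere packing bound under certain symmetry hypotheses. arXiv:1904.12780.

[16] Pham, H. (2003). A large deviations approach to optimal long term investment. *Finance Stoch.* **7** 169–195.

[17] Pham, H. (2014). Long time asymptotics for optimal investment. arXiv:1408.6455.

[18] Puhalskii, A. A. (2016). On long term investment optimality. arXiv:1609.00587.

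[19] Puhalskii, A. A. and Stutzer, M. J. (2016). On minimising a portfolio's shortfall probability. arXiv:1602.02192.

[20] Wonham, W. M. (1968). On a matrix Riccati equation of stochastic control. *SIAM J. Control* **6** 681–697.

[21] Zariphopoulou, T. (2001). A solution approach to valuation with unhedgeable risks. *Finance Stoch.* **5** 61–82.
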